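\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\P{{\bf P}} \def\A{{\bf A}} \def\G{{\bf G}} \def\K{{\bf K}}
\def\Q{{\bf Q}} \def\R{{\bf R}} \def\Z{{\bf Z}} \def\F{{\bf F}}
\def\Qbar{\overline{\Q}}
\def\cA{\mathcal{A}} \def\cC{\mathcal{C}} \def\cP{\mathcal{P}}
\def\cX{\mathcal{X}} \def\cY{\mathcal{Y}}
\def\hh{\widehat{h}} \def\hmu{\widehat{\mu}} \def\hnu{\widehat{\nu}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\init}{init}

\title{Successive algebraic minima in small codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 11G50; Secondary: 14M25, 14G40.}
\keywords{Normalized height, successive minima, smooth hypersurface,
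toric variety, mixed volume, Chow weight.}

\begin{document}

\begin{abstract}
We show that Zhang's theorem on successive minima is optimal for the normalized
height in every positive codimension, and already for smooth hypersurfaces
defined over $\Q$. This answers a question of Philippon and Sombra, who proved
optimality with toric varieties of dimension $n$ in $\P^N$ for $N\ge 3n+1$. We
show that toric varieties cannot go below this threshold. We also extend their
B\'ezout theorem for Chow weights to arbitrary codimension.
\end{abstract}

\maketitle

\section*{Introduction and results}

The normalized height of a projective variety controls the way its algebraic
points of small height are distributed. Let $X\subset\P^N$ be a variety of
dimension $n\ge1$ over $\Qbar$, and let $X(\theta)$ be the set of its points whose
Weil height $\hh$ is at most $\theta$. The \emph{successive algebraic minima} of
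$X$ are
$$
\hmu_i(X):=\inf\big\{\theta:\dim\overline{X(\theta)}\ge n-i+1\big\},
\qquad i=1,\dots,n+1,
$$
the first of them being the essential minimum. We write $\hnu(X):=\hh(X)/\deg(X)$
for the normalized height of $X$ divided by its degree. By a theorem of
S.-W.~Zhang \cite[Thm.~5.2 and Lem.~6.5]{Zha95}, the vector
$$
\sigma(X):=\big(\hmu_1(X),\dots,\hmu_{n+1}(X);\,\hnu(X)\big)
$$
belongs to the closed cone $\cC_n\subset\R^{n+2}$ defined by
$$
\mu_1\ge\dots\ge\mu_{n+1}\ge0,\qquad
\mu_1+\dots+\mu_{n+1}\le\nu\le(n+1)\,\mu_1 .
$$

P.~Philippon and M.~Sombra proved a converse \cite[Introduction and \S~VI]{PS08a}:
when $N\ge3n+1$, the vectors $\sigma(X)$ of the $n$-dimensional toric subvarieties
of $\P^N$ are dense in $\cC_n$. They asked what happens in small codimension. They
found that toric hypersurfaces satisfy $\hnu=\hmu_1$ and $\hmu_2=0$, and pointed
out that Zhang's inequalities might admit refinements in that range. Later, with
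J.I.~Burgos Gil, they realized almost every configuration by a semipositive toric
metric on the universal line bundle of $\P^n$ \cite[\S~4]{BPS15}. There it is the
height function that varies, so that result does not bear on the codimension.

Our main result is that no refinement exists, even for smooth hypersurfaces with
rational coefficients.

\begin{thm}\label{main}
Let $n\ge1$ and $(\mu_1,\dots,\mu_{n+1};\nu)\in\cC_n$. Let $D\ge3$ and
$1\le k\le D/2$ be integers, and put
$$
\varepsilon:=2(n+1)\Big(\frac1k+\frac{k\,\mu_1}{D}\Big).
$$
Then there is a smooth hypersurface $X\subset\P^{n+1}$ of degree $D$, defined over
$\Q$, such that
$$
|\hmu_i(X)-\mu_i|\le\varepsilon\quad\text{for }i=1,\dots,n+1,
\qquad\text{and}\qquad
0\le\frac{\hh(X)}{\deg(X)}-\nu\le\varepsilon .
$$
\end{thm}

The equation of $X$ is explicit, \emph{see} (\ref{equation}). For
$k=\lfloor\sqrt D\rfloor$ we get $\varepsilon\le2(n+1)(2+\mu_1)/\sqrt D$. Hence a
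given point of $\cC_n$ is approached within $\varepsilon$ in degree
$O(\varepsilon^{-2})$ over $\Q$. The examples in \cite{PS08a} have degree
$O(\varepsilon^{-n})$ and are defined over a field of degree $O(\varepsilon^{-1})$.
Regarding $\P^{n+1}$ as a coordinate subspace of $\P^N$, we obtain the whole range
of codimensions.

\begin{cor}
For all $N>n\ge1$, the closure of the set of vectors $\sigma(X)$, where $X$ runs
over the smooth $n$-dimensional subvarieties of $\P^N$ defined over $\Q$, is equal
to $\cC_n$.
\end{cor}

The case $N=n$ has to be excluded because $\sigma(\P^n)=0$. The closure has to be
taken because there are only countably many varieties over $\Qbar$.

\medskip
Toric varieties behave differently: for them the threshold $3n+1$ is exact.

\begin{thm}\label{threshold}
For each $n\ge1$ there is $0<\delta_n\le 1$ such that every toric variety
$X\subset\P^N$ of dimension $n$, with $N\le3n$ and $\hmu_{n+1}(X)>0$, satisfies
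$$
\hnu(X)\le(n+1-\delta_n)\,\hmu_1(X)+n\,\hmu_2(X).
$$
Consequently, the vectors $\sigma(X)$ of the $n$-dimensional toric subvarieties of
$\P^N$ are dense in $\cC_n$ if and only if $N\ge3n+1$.
\end{thm}

The proof rests on finding the best constant in Zhang's upper bound for the
translates of a given subtorus. Let $\cA=(a_0,\dots,a_N)$ be a family of points of
$\Z^n$ whose differences generate $\Z^n$. For $\alpha\in(\Qbar^\times)^{N+1}$, the
toric variety $X_{\cA,\alpha}\subset\P^N$ is the Zariski closure of the image of
$s\mapsto(\alpha_0s^{a_0}:\dots:\alpha_Ns^{a_N})$. Let $V$ be the volume of the
convex hull of $\cA$, let $V_j$ be the $n$-dimensional volume of the convex hull
of the $a_i$ with $i\ne j$, and put
$$
\kappa(\cA):=n+1-\sum_{j=0}^N\Big(1-\frac{V_j}{V}\Big).
$$

\begin{thm}\label{kappa}
For every $\alpha\in(\Qbar^\times)^{N+1}$ we have
$$
\hnu(X_{\cA,\alpha})\le\kappa(\cA)\,\hmu_1(X_{\cA,\alpha}),
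$$
and $\kappa(\cA)$ is the least nonnegative constant with this property. Let
$c:=N-n$ be the codimension. Then $\kappa(\cA)\le c^2$. Moreover $\kappa(\cA)\le c$
if the convex hull of $\cA$ has at most $n+4$ vertices, and in particular if
$c\le3$.
\end{thm}

It follows that the best constant for all toric varieties of dimension $n$ and
codimension $c$ is $\min(c,n+1)$, except possibly when $4\le c\le n$. We have not
been able to decide these remaining cases (Remark~\ref{open}).

\medskip
As a complement, we extend the B\'ezout theorem for Chow weights of
\cite[\S~IV]{PS08a}. That theorem treats the intersection with a divisor, and
sharpens an inequality of R.~Ferretti \cite[Prop.~4.3]{Fer03}. Let $X\subset\P^N$
be a variety over an algebraically closed field $\K$ and let $\tau\in\R^{N+1}$.
The \emph{Chow weight} $e_\tau(X)$ is the largest weight of a monomial of the Chow
form of $X$, the variables $U_{i,j}$ having weight $\tau_j$. It extends linearly to
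cycles. For $\tau\in\Z^{N+1}$, let $X_\tau\subset\P^1\times\P^N$ be the closure of
the set of points $((1:t),(t^{\tau_0}x_0:\dots:t^{\tau_N}x_N))$ with $t\in\G_m$
and $x\in X$. Its fibre over $(0:1)$ is the initial cycle $\init_\tau(X)$.

\begin{thm}\label{bezout}
Let $X,Y\subset\P^N$ be varieties meeting properly, with $\dim X+\dim Y\ge N$. For
$\tau\in\Z^{N+1}$ and $|\tau|:=\tau_0+\dots+\tau_N$ we have
$$
e_\tau(X\cdot Y)=e_\tau(X)\deg(Y)+e_\tau(Y)\deg(X)-|\tau|\deg(X)\deg(Y)-i_\tau(X,Y),
$$
where $i_\tau(X,Y)$ is the degree of the part of $X_\tau\cdot Y_\tau$ lying over
$(0:1)$, as defined in \S~\ref{chow}. This number is nonnegative, and it vanishes
exactly when $\init_\tau(X)$ and $\init_\tau(Y)$ meet properly. The resulting
upper bound for $e_\tau(X\cdot Y)$ holds for all $\tau\in\R^{N+1}$.
\end{thm}

The known facts on heights that we need are collected in \S~\ref{gen}.
Theorem~\ref{main} is proved in \S\S~\ref{hyperplanes}--\ref{hypersurfaces},
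Theorem~\ref{kappa} in \S~\ref{toric} and Theorem~\ref{threshold} in
\S~\ref{sharp}. The last paragraph can be read on its own.

\tableofcontents
\renewcommand{\thesection}{\Roman{section}}

\section{Generalities on heights and toric varieties}\label{gen}

Varieties are reduced and geometrically irreducible. The empty set has dimension
$-1$. The absolute values $|\cdot|_v$ of a number field $K$ extend the usual ones
of $\Q$. We put $n_v:=[K_v:\Q_v]/[K:\Q]$ and $\|x\|_v:=\max_j|x_j|_v$, so that
$\hh(x)=\sum_vn_v\log\|x\|_v$. The weights $n_v$ of the archimedean places add up
to $1$.

If $F\in\Z[x_0,\dots,x_N]$ is a primitive, absolutely irreducible form, the
normalized height of the hypersurface $Z(F)$ is the logarithmic Mahler measure
$m(F)$ \cite[\S~2]{DP99}. This is the mean of $\log|F|$ over the compact torus
$|x_0|=\dots=|x_N|=1$.

Now let $\cA=(a_0,\dots,a_N)$ be a family of points affinely spanning $\R^n$, with
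repetitions allowed. Let $Q$ be its convex hull, $V$ the volume of $Q$, and
$c=N-n$. Let $\Delta\subset\R^{N+1}$ be the simplex defined by $\lambda_j\ge0$ and
$\sum_j\lambda_j=1$. For $u\in Q$ consider the polytope
$$
P_u:=\Big\{\lambda\in\Delta:\sum_j\lambda_ja_j=u\Big\},
$$
whose dimension is at most $c$. For a function $\varphi$ on $Q$ we write
$$
I(\varphi):=\frac{n+1}{V}\int_Q\varphi(u)\,du .
$$

Suppose that the $a_j$ lie in $\Z^n$ and that their differences generate $\Z^n$.
Let $\alpha\in(K^\times)^{N+1}$ and $X=X_{\cA,\alpha}$. Every projective toric
variety has this form inside the smallest coordinate subspace containing it. Put
$$
\vartheta_v(u):=\max_{\lambda\in P_u}\sum_j\lambda_j\log|\alpha_j|_v .
$$
We have $\deg(X)=n!\,V$, so the height formula of \cite[Thm.~0.1]{PS08b} reads
\begin{equation}\label{height}
\hnu(X)=\sum_vn_v\,I(\vartheta_v).
\end{equation}
To a face $P$ of $Q$ corresponds an orbit $X_P^\circ\subset X$. It consists of the
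points with $x_j=\alpha_js^{a_j}$ for $a_j\in P$ and $x_j=0$ otherwise, where
$s\in\G_m^n$. By the first lemma of \cite[\S~VI]{PS08a},
\begin{equation}\label{faces}
\hmu_i(X)=\min_{\dim P=n-i+1}\ \inf_{x\in X_P^\circ}\hh(x).
\end{equation}

\section{Small points on certain hyperplanes}\label{hyperplanes}

Let $r\ge1$ and let $g=(g_1,\dots,g_r)$ be integers with $g_1\ge\dots\ge g_r\ge0$.
Put $s_0:=0$ and $s_j:=g_1+\dots+g_j$, and consider the hyperplane
$$
H_g:=Z\big(2^{s_0}y_0+\dots+2^{s_r}y_r\big)\subset\P^r .
$$
For $0\le i\le r$, let $H_g^{(i)}$ be the subspace of $H_g$ defined by
$y_0=\dots=y_{i-1}=0$. It has dimension $r-1-i$, and $H_g^{(0)}=H_g$. Up to bounded
errors, the minima of $H_g$ are the numbers $g_i\log2$:

\begin{lem}\label{linear}
Let $1\le i\le r$.

\noindent{\rm(a)} Every $y\in H_g\setminus H_g^{(i)}$ satisfies
$\hh(y)\ge g_i\log2-\log r$.

\noindent{\rm(b)} The points of $H_g^{(i-1)}$ of height at most $(g_i+1)\log2$ are
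Zariski dense in $H_g^{(i-1)}$.
\end{lem}

\begin{proof}
For $1\le j\le r$ consider the linear form on $H_g$
$$
z_j:=-\sum_{l\ge j}2^{s_l-s_j}y_l=2^{-g_j}\sum_{l<j}2^{s_l-s_{j-1}}y_l .
$$
These forms are homogeneous coordinates on $H_g$, with inverse
$$
y_0=2^{g_1}z_1,\qquad y_j=2^{g_{j+1}}z_{j+1}-z_j\quad(0<j<r),\qquad y_r=-z_r .
$$
The subspace $H_g^{(i)}$ is given by $z_1=\dots=z_i=0$.

If $y\notin H_g^{(i)}$, then $z_j\ne0$ for some $j\le i$. At a finite place, the
first expression for $z_j$ gives $|z_j|_v\le\|y\|_v$. At an archimedean place, the
second gives $|z_j|_v\le r\,2^{-g_j}\|y\|_v$. Since $g_j\ge g_i$, the product
formula yields (a).

For (b), take $z_1=\dots=z_{i-1}=0$ and let $z_i,\dots,z_r$ be roots of unity. These
points are dense in $H_g^{(i-1)}$. Their coordinates $y_j$ are algebraic integers
whose conjugates all have modulus at most $2^{g_i}+1\le2^{g_i+1}$.
\end{proof}

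\section{Optimality of the theorem on successive minima for hypersurfaces}
\label{hypersurfaces}

Hyperplanes of this kind only account for the face $\nu=\mu_1+\dots+\mu_{n+1}$ of
$\cC_n$. To reach the rest of the cone we combine two of them. An open subset of
our hypersurface maps to a hyperplane having the required height and essential
minimum. The complementary divisor maps to a second hyperplane, which supplies the
other minima and costs little in height.

\medskip
We keep the notation of Theorem~\ref{main}. Choose $t\in[0,1]$ such that the numbers
$\rho_i:=(1-t)\mu_i+t\mu_1$ have sum $\nu$. They are nonincreasing, with
$\rho_1=\mu_1$ and $\rho_i\ge\mu_i$. Define two nonincreasing sequences of integers
$$
p_i:=\Big\lfloor\frac{k\,\mu_{i+1}}{\log2}\Big\rfloor\quad(1\le i\le n),\qquad
q_i:=\Big\lfloor\frac{D\rho_i}{\log2}\Big\rfloor+1\quad(1\le i\le n+1).
$$
Put
$$
G:=\sum_{j=0}^{n+1}x_j^D\quad\text{if $D$ is odd},\qquad
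G:=x_0^D+\sum_{j=1}^{n+1}x_{j-1}x_j^{D-1}\quad\text{if $D$ is even},
$$
and then
\begin{equation}\label{equation}
A:=\sum_{j=0}^n2^{p_1+\dots+p_j}x_{j+1}^k,\qquad
F:=G+A\cdot\sum_{j=1}^{n+1}2^{q_1+\dots+q_j}x_j^{D-k}.
\end{equation}
Let $X:=Z(F)\subset\P^{n+1}$, and let $E:=X\cap Z(A)=Z(A,G)$.

\begin{lem}\label{smooth}
The form $F$ is primitive and absolutely irreducible, and $X$ is smooth.
\end{lem}

\begin{proof}
Since $q_1\ge1$, we have $F\equiv G\pmod2$, and so $F$ is primitive, the
coefficient of $x_0^D$ being $1$. The form $G$ and its partial derivatives have no
common nontrivial zero over $\overline{\F}_2$. This is clear for odd $D$. For even
$D\ge4$ we have, in characteristic $2$,
$$
\partial_0G=x_1^{D-1},\qquad
\partial_jG=x_{j-1}x_j^{D-2}+x_{j+1}^{D-1}\quad(1\le j\le n).
$$
Their vanishing gives successively $x_1=\dots=x_{n+1}=0$, and then $G=0$ gives
$x_0=0$.

Thus the subscheme of $\P^{n+1}_\Z$ defined by $F$ and its partial derivatives has
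empty fibre at $2$. Being proper over $\Z$, it has empty generic fibre. So $F$
defines a smooth hypersurface, which is geometrically integral because $n\ge1$.
\end{proof}

Write $x':=(x_1,\dots,x_{n+1})$. The equations $F=0$ and $A=0$ give morphisms
\begin{align*}
\Phi&:X\setminus E\to H_q\subset\P^{n+1},&
x&\mapsto\big(G(x):A(x)x_1^{D-k}:\dots:A(x)x_{n+1}^{D-k}\big),\\
\Psi&:E\to H_p\subset\P^n,& x&\mapsto(x_1^k:\dots:x_{n+1}^k).
\end{align*}
Put $L:=(n+1)2^{p_1+\dots+p_n}$. This bounds the sum of the coefficients of $A$,
and
\begin{equation}\label{length}
\log(2L)\le nk\mu_1+\log(2n+2).
\end{equation}

\begin{lem}\label{compare}
{\rm(a)} The morphism $\Phi$ is dominant with finite fibres, and for
$x\in X\setminus E$
$$
(D-k)\,\hh(x)-\log(2L)\le\hh(\Phi(x))\le D\,\hh(x)+\log(2L).
$$
{\rm(b)} The morphism $\Psi$ is finite and surjective, and for $x\in E$
$$
k\,\hh(x)-\log(2n+2)\le\hh(\Psi(x))\le k\,\hh(x).
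$$
\end{lem}

\begin{proof}
The point $\Phi(x)$ determines the class of $x'$ in $\P^n$ up to finitely many
choices. Fix a representative $x'$. As $A$ depends only on $x'$ and does not
vanish there, $\Phi(x)$ determines the value $G(x)$. This leaves finitely many
choices for $x_0$, because $G$ is monic in $x_0$. So $\Phi$ has finite fibres, and
it is dominant since $\dim X=\dim H_q$.

The hypersurface $Z(G)$ does not contain $(1:0:\dots:0)$. Hence
$x\mapsto(x_1^k:\dots:x_{n+1}^k)$ is a finite surjection $Z(G)\to\P^n$. The inverse
image of $H_p$ is $E$, so $\Psi$ is finite and surjective.

For the heights, fix coordinates of $x$ in a number field and a place $v$. Put
$\eta_v:=1$ if $v$ is archimedean and $\eta_v:=0$ otherwise. We claim that at least
one of the following inequalities holds:
$$
\text{(i)}\quad\|x'\|_v^{D-1}\ge(2n+2)^{-\eta_v}\|x\|_v^{D-1},\qquad
\text{(ii)}\quad|G(x)|_v\ge2^{-\eta_v}\|x\|_v^D .
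$$
Indeed, if (i) fails then $|x_0|_v=\|x\|_v$ and
$$
|G(x)-x_0^D|_v\le(n+1)^{\eta_v}\|x\|_v\|x'\|_v^{D-1}<2^{-\eta_v}\|x\|_v^D,
$$
which implies (ii). Since $\|x'\|_v\le\|x\|_v$, inequality (i) implies the same
inequality with the exponent $D-1$ replaced by $D-k$ or by $k$.

Let $x\in X\setminus E$. We have $|A(x)|_v\le L^{\eta_v}\|x\|_v^k$ and
$2L\ge2n+2$. Therefore
$$
(2L)^{-\eta_v}|A(x)|_v\|x\|_v^{D-k}
\le\max\big(|G(x)|_v,\ |A(x)|_v\|x'\|_v^{D-k}\big)
\le(2L)^{\eta_v}\|x\|_v^D .
$$
The lower bound comes from the second entry of the maximum in case (i), and from
the first in case (ii). Take logarithms and sum with the weights $n_v$. The term in
$A(x)$ disappears by the product formula, and we obtain (a).

If $x\in E$, then $G(x)=0$, so (i) holds at every place. With the exponent $k$,
this gives (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $D\ge2k$, we have
\begin{equation}\label{eps}
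k\varepsilon\ge2(n+1),\qquad D\varepsilon\ge4(n+1)+nk\mu_1 .
\end{equation}

We first bound the minima from below. Fix $1\le i\le n+1$, and let $x\in X$ satisfy
$\hh(x)<\mu_i-\varepsilon$. If $x\notin E$, then Lemma~\ref{compare}(a),
(\ref{length}) and (\ref{eps}) give
$$
\hh(\Phi(x))<D\mu_i-4(n+1)+\log(2n+2)\le q_i\log2-\log(n+1).
$$
By Lemma~\ref{linear}(a), $x$ lies in $\Phi^{-1}(H_q^{(i)})$, which has dimension
at most $n-i$. If $x\in E$ and $i\ge2$, then
$$
\hh(\Psi(x))<k\mu_i-2(n+1)\le p_{i-1}\log2-\log n .
$$
So $x$ lies in $\Psi^{-1}(H_p^{(i-1)})$, which has dimension $n-i$. For $i=1$, the
set $E$ itself has dimension $n-i$. In all cases, the points of height less than
$\mu_i-\varepsilon$ lie in a closed subset of dimension at most $n-i$. Hence
$\hmu_i(X)\ge\mu_i-\varepsilon$.

We now bound the minima from above. The points of $H_q$ of height at most
$(q_1+1)\log2$ are dense by Lemma~\ref{linear}(b). Since $\Phi$ is dominant and $X$
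is irreducible, their inverse images $x$ are dense in $X$. As
$(q_1+1)\log2\le D\mu_1+\log4$, Lemma~\ref{compare}(a) and (\ref{length}) give
$$
\hh(x)\le\mu_1+\frac{(n+1)k\mu_1+\log(8n+8)}{D-k}\le\mu_1+\varepsilon,
$$
using $D-k\ge D/2\ge k$ and $\log(8n+8)\le2(n+1)$. Thus
$\hmu_1(X)\le\mu_1+\varepsilon$.

For $i\ge2$, the space $H_p^{(i-2)}$ has dimension $n-i+1$ and contains a dense set
of points of height at most $(p_{i-1}+1)\log2\le k\mu_i+\log2$. Since $\Psi$ is
surjective, the closure of the inverse image of this set has dimension at least
$n-i+1$. By Lemma~\ref{compare}(b),
$$
\hmu_i(X)\le\mu_i+\frac{\log(4n+4)}{k}\le\mu_i+\varepsilon .
$$

It remains to estimate $\hh(X)=m(F)$. Put $S:=\sum_ip_i+\sum_iq_i$. The coefficient
of $x_{n+1}^D$ in $F$ is at least $2^S$, so Jensen's formula in the variable
$x_{n+1}$ gives $m(F)\ge S\log2$. The coefficients of $F$ are nonnegative and their
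sum is at most $n+2+(n+1)^22^S\le(n+2)^22^S$, so $m(F)\le S\log2+2\log(n+2)$.
Moreover
$$
D\nu\le S\log2\le D\nu+nk\mu_1+(n+1)\log2 .
$$
With (\ref{eps}) we conclude that
$$
0\le\hh(X)-D\nu\le nk\mu_1+(n+1)\log2+2\log(n+2)\le D\varepsilon . \qedhere
$$
\end{proof}

\section{Height and essential minimum of toric varieties}\label{toric}

We return to the notation of \S~\ref{gen}. The definition of $\kappa(\cA)$ makes
sense for any real family affinely spanning $\R^n$. Let $Q_j$ be the convex hull of
the $a_i$ with $i\ne j$, and put
$$
m_j(u):=\min_{\lambda\in P_u}\lambda_j,\qquad M_j(u):=\max_{\lambda\in P_u}\lambda_j .
$$

\begin{lem}\label{integrals}
We have $I(M_j)=1$ and $I(m_j)=1-V_j/V$.
\end{lem}

\begin{proof}
Let $0\le t<1$ and write $u=ta_j+(1-t)u'$. The part of $P_u$ where $\lambda_j\ge t$
is $te_j+(1-t)P_{u'}$, where $e_j$ is the $j$-th vertex of $\Delta$ and $P_{u'}$ is
empty for $u'\notin Q$. Hence $M_j(u)\ge t$ if and only if $u'\in Q$. By convexity,
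$m_j(u)>t$ if and only if $P_u$ meets $\{\lambda_j\ge t\}$ but not
$\{\lambda_j=t\}$, that is, if and only if $u'\in Q\setminus Q_j$. These two level
sets have volumes $(1-t)^nV$ and $(1-t)^n(V-V_j)$. It remains to integrate over $t$.
\end{proof}

For a compact convex set $C$ contained in a hyperplane $\sum_j\lambda_j=s$ of
$\R^{N+1}$, put
$$
W(C):=s-\sum_{j=0}^N\min_{\lambda\in C}\lambda_j\ \ge 0 .
$$
This functional is translation invariant, positively homogeneous and increasing for
inclusion. We have $W(P_u)=1-\sum_jm_j(u)$ and $W(-P_u)=\sum_jM_j(u)-1$, so
Lemma~\ref{integrals} gives
\begin{equation}\label{W}
I\big(W(P_u)\big)=\kappa(\cA)=\sum_{j=0}^N\frac{V_j}{V}-c,\qquad
I\big(W(-P_u)\big)=c .
\end{equation}

\begin{prop}\label{bounds}
{\rm(a)} We have $\kappa(\cA)\le c^2$.

\noindent{\rm(b)} If $c\le3$, then $\kappa(\cA)\le c$.

\noindent{\rm(c)} If $a_N$ lies in the convex hull of $\cA'=(a_0,\dots,a_{N-1})$,
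then $\kappa(\cA)\le\kappa(\cA')+1$.
\end{prop}

\begin{proof}
(a) A compact convex set $C$ of dimension at most $c$ with centroid $0$ satisfies
$C\subset-cC$ \cite[\S~2.3]{Sch14}. Hence $W(P_u)\le c\,W(-P_u)$, and we apply
(\ref{W}).

(b) The cases $c\le1$ follow from (a). Let $c=2$, and let $\Gamma$ be the linear
plane to which the $P_u$ are parallel. Take a compact convex set $C\subset\Gamma$.
The formula for the first variation of the volume of a polytope
\cite[\S~5.1]{Sch14} gives
$$
\Vol_N(\Delta+tC)=\Vol_N(\Delta)\,\big(1+N\,W(C)\,t\big)+O(t^2)
\qquad(t\to0^+).
$$
The fibres of $\Delta+tC$ over $Q$ are the plane sets $P_u+tC$. By Fubini's theorem
there is thus a constant $\gamma>0$, independent of $C$, such that
$$
W(C)=\gamma\,I\big(\MV(P_u,C)\big)=\gamma\,\MV(\Sigma,C).
$$
Here $\MV$ is the mixed area in $\Gamma$, and $\Sigma\subset\Gamma$ is the convex
set whose support function is obtained by applying $I$ to the support functions of
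the $P_u$, translated so as to have centroid $0$. By (\ref{W}) and the linearity of
the mixed area,
$$
\kappa(\cA)=\gamma\,\MV(\Sigma,\Sigma),\qquad 2=\gamma\,\MV(\Sigma,-\Sigma).
$$
Since $\Sigma$ and $-\Sigma$ have the same area, Minkowski's inequality gives
$\MV(\Sigma,\Sigma)\le\MV(\Sigma,-\Sigma)$. So $\kappa(\cA)\le2$, or equivalently
$\sum_jV_j\le4V$.

Let $c=3$. Denote by $Q_{ij}$ the convex hull of the $a_l$ with $l\ne i,j$, and by
$V_{ij}$ its volume. Discard the null set of those $u$ that lie in the convex hull
of a subfamily not affinely spanning $\R^n$. For the remaining $u\in Q$, the
polytope $P_u$ is simple of dimension $3$. Its facets correspond to the indices $j$
with $u\in Q_j$, and its edges to the pairs $\{i,j\}$ with $u\in Q_{ij}$. A simple
$3$-polytope with $f$ facets has $3f-6$ edges, so integration over $Q$ gives
$$
\sum_{i<j}V_{ij}=3\sum_jV_j-6V .
$$
For each $j$ we have $\sum_{i\ne j}V_{ij}\le4V_j$. This is the case $c=2$ if
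$V_j>0$, and is trivial otherwise. Summing over $j$ gives
$6\sum_jV_j-12V\le4\sum_jV_j$. Hence $\sum_jV_j\le6V$, which means
$\kappa(\cA)\le3$.

(c) Write $a_N=\sum_{i<N}\beta_ia_i$ as a convex combination, and mark with a prime
the objects attached to $\cA'$; note that $Q'=Q$. If $\lambda\in P_u$, then
$(\lambda_i+\beta_i\lambda_N)_{i<N}\in P'_u$. Hence $m_i\ge m_i'-\beta_iM_N$ for
$i<N$, and so $W(P_u)\le W(P'_u)+M_N(u)$. We conclude by Lemma~\ref{integrals}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{kappa}]
Put $X=X_{\cA,\alpha}$. For $\lambda\in P_u$, the numbers $\lambda_j-m_j(u)$ are
nonnegative and have sum $W(P_u)$. Therefore
$$
\vartheta_v(u)\le\sum_jm_j(u)\log|\alpha_j|_v+W(P_u)\log\|\alpha\|_v .
$$
By the product formula, (\ref{height}) and (\ref{W}), we get
$\hnu(X)\le\kappa(\cA)\,\hh(\alpha)$. We may replace $\alpha$ by any point of
$X_Q^\circ$ without changing $X$. So (\ref{faces}) gives
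$\hnu(X)\le\kappa(\cA)\,\hmu_1(X)$.

To see that the constant is optimal, let $R$ be a large integer. By Bertrand's
postulate we can take for $\alpha_0,\dots,\alpha_N$ distinct primes in
$[R,2^{N+1}R]$. Then $\vartheta_\infty\ge\log R$. At the prime $\alpha_j$ we have
$\vartheta_v=-m_j\log\alpha_j$, and at all other primes $\vartheta_v=0$. Hence, as
$R\to\infty$,
$$
\hnu(X)\ge\kappa(\cA)\log R-O(1),\qquad \hmu_1(X)\le\hh(\alpha)\le\log R+O(1).
$$

The bound $\kappa(\cA)\le c^2$ is Proposition~\ref{bounds}(a). If $Q$ has at most
$n+4$ vertices, we remove points one at a time, using part (c), until only one copy
of each vertex is left. We then apply part (b).
\end{proof}

\begin{rem}\label{open}
Let $\cA$ consist of the vertices of a unimodular simplex, exactly $\min(c,n+1)$
of which are repeated. Then $\kappa(\cA)=\min(c,n+1)$. So this is the largest value
of $\kappa$ when $c\le3$ or $c\ge n+1$, and hence for every $c$ when $n\le3$. We do
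not know whether $\kappa(\cA)\le c$ holds in general.

The convex geometry used above has several precedents. Up to homothety, $\Sigma$ is
the secondary polygon of $\cA$, written as a fibre polytope in the sense of
L.~Billera and B.~Sturmfels \cite{BS92}. The inequality $\sum_jV_j\le4V$ for $c=2$
is closely related to the theorem of L.~Nilsson and M.~Passare on discriminant
coamoebas \cite{NP10}. The mean face numbers of the $P_u$ are studied by Y.~Gao and
T.~Yuan \cite{GY26}; in their terminology, $\kappa(\cA)$ is the ratio of the second
coefficient of the flat arrangement polynomial to the first.
\end{rem}

\section{The threshold for toric varieties}\label{sharp}

\begin{lem}\label{compact}
There is $0<\delta_n\le1$ such that $\kappa(\cA)\le n+1-\delta_n$ for every family
$\cA$ of at most $2n+1$ points affinely spanning $\R^n$. For $n\le3$ one can take
$\delta_n=1$.
\end{lem}

\begin{proof}
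The polytope $Q$ has at least $n+1$ vertices, so some vertex $a_j$ occurs only once
in $\cA$. Then $V_j<V$, and so $\kappa(\cA)<n+1$.

The number $\kappa(\cA)$ is invariant under permutations and affine
transformations. We may thus assume that $a_0,\dots,a_n$ are the vertices of the
standard simplex, and that no simplex with vertices in $\cA$ has larger volume. By
Cramer's rule, all the $a_j$ then lie in $[-1,1]^n$. For each $N\le2n$, the families
in this cube with these first $n+1$ points form a compact set on which $\kappa$ is
continuous. This proves the first assertion. The second follows from
Proposition~\ref{bounds}(b), since $c\le n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{threshold}]
Passing to a coordinate subspace only decreases $N$, so we may assume
$X=X_{\cA,\alpha}$ as in \S~\ref{gen}. Every vertex of $Q$ occurs at least twice in
$\cA$. Otherwise its orbit would be a coordinate point, of height $0$, contrary to
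$\hmu_{n+1}(X)>0$.

Let $P$ be a facet of $Q$ attaining the minimum in (\ref{faces}) for $i=2$. Choose
$n$ distinct vertices of $P$. For the $l$-th of them, choose two indices
$i_l\ne j_l$ at which it occurs in $\cA$. On $X_P^\circ$ the point
$(x_{i_l}:x_{j_l})$ is constant, equal to $(\alpha_{i_l}:\alpha_{j_l})$. Omitting
coordinates does not increase the height, so
\begin{equation}\label{pair}
\hh(\alpha_{i_l}:\alpha_{j_l})\le\hmu_2(X),\qquad l=1,\dots,n .
\end{equation}

Delete the indices $j_1,\dots,j_n$ from $\cA$ and $\alpha$. We obtain a toric variety
$X'=X_{\cA',\alpha'}$ with the same set of exponents, and $\cA'$ has
$N+1-n\le2n+1$ points. By (\ref{faces}) we have $\hmu_1(X')\le\hmu_1(X)$. Given
$\lambda\in P_u$, moving each mass $\lambda_{j_l}$ to the index $i_l$ produces a
point of $P'_u$. Hence
$$
\vartheta_v(u)\le\vartheta'_v(u)
+\sum_{l=1}^nM_{j_l}(u)\,\log\max\big(1,|\alpha_{j_l}/\alpha_{i_l}|_v\big).
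$$
By (\ref{height}), Lemma~\ref{integrals} and (\ref{pair}), this gives
$\hnu(X)\le\hnu(X')+n\,\hmu_2(X)$. On the other hand, Theorem~\ref{kappa} and
Lemma~\ref{compact} give $\hnu(X')\le(n+1-\delta_n)\,\hmu_1(X)$. The stated
inequality follows.

Now take $0<\eta<\delta_n/n$. The point $(1,\eta,\dots,\eta;n+1)$ belongs to $\cC_n$.
In a neighbourhood of it we have $\mu_{n+1}>0$ and
$\nu>(n+1-\delta_n)\mu_1+n\mu_2$. So this neighbourhood contains no vector
$\sigma(X)$ with $X$ toric and $N\le3n$. For $N\ge3n+1$, density is the theorem of
Philippon and Sombra recalled in the introduction.
\end{proof}

\section{A B\'ezout theorem for Chow weights in arbitrary codimension}\label{chow}

As in \cite{Mum77} and \cite[\S~IV]{PS08a}, we regard the Chow weight as an
intersection number on a family over $\P^1$. We then use the classical reduction to
the diagonal.

Let $\tau\in\Z^{N+1}$. Glue $\A^1_t\times\P^N$ and $\A^1_{1/t}\times\P^N$ by
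$x'_j=t^{\tau_j}x_j$. The result is the projective bundle
$\cP={\rm Proj}\,{\rm Sym}\big(\bigoplus_j\mathcal{O}(\tau_j)\big)$ over $\P^1$. Its
Chow ring is generated by the tautological class $\xi$ and the class $f$ of a fibre,
with $f^2=0$, $\xi^Nf=1$ and $\xi^{N+1}=|\tau|$. For a variety $X\subset\P^N$, let
$\cX\subset\cP$ be the closure of $\A^1_t\times X$. In the second chart it coincides
with $X_\tau$.

\begin{lem}\label{weight}
If $X$ has dimension $n\ge0$, then $\xi^{n+1}\cdot[\cX]=e_\tau(X)$.
\end{lem}

\begin{proof}
Let $R_D$ be the part of degree $D$ of the homogeneous coordinate ring of $X$. For
large $D$, the direct image of $\mathcal{O}_\cX(D\xi)$ on $\P^1$ equals
$R_D\otimes\K[t]$ over $\A^1_t$. At $t=\infty$ it is generated by the elements
$t^{\langle\tau,a\rangle}x^a$, where $x^a$ runs over the monomials of degree $D$.

Choose a monomial basis of $R_D$ whose total weight $s_\tau(X;D)$ is maximal. By the
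exchange lemma, each monomial is a combination of basis monomials of at least its
own weight. So the direct image is the sum of the
$\mathcal{O}(\langle\tau,a\rangle)$ over this basis, and
$\chi(\cX,\mathcal{O}(D\xi))=s_\tau(X;D)+\dim R_D$ for large $D$. By
\cite[Prop.~2.11]{Mum77} we have $s_\tau(X;D)=e_\tau(X)D^{n+1}/(n+1)!+O(D^n)$, which
proves the lemma.
\end{proof}

Let $X,Y$ be as in Theorem~\ref{bezout} and put $r:=\dim X+\dim Y-N$. By
functoriality \cite[\S~6.5]{Ful84}, the product $\cX\cdot\cY$ is the intersection of
the variety $\cX\times_{\P^1}\cY$ with the diagonal of $\cP\times_{\P^1}\cP$. Let
$$
\cX\cdot\cY=\sum_lm_l\,\zeta_l
$$
be the canonical decomposition of this intersection \cite[\S~6.1]{Ful84}. Here
$m_l\ge1$, and $\zeta_l$ is a class of dimension $r+1$ on a distinguished variety
$Z_l\subset\cX\cap\cY$. Each $Z_l$ has dimension at least $r+1$, and every component
of $\cX\cap\cY$ is one of the $Z_l$. Call $Z_l$ \emph{vertical} if it lies in the
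fibre $\P^N$ over $t=\infty$, and put
$$
i_\tau(X,Y):=\sum_{Z_l\text{ vertical}}m_l\deg(\zeta_l).
$$
Suppose that $\cX$ and $\cY$ meet properly, as they do when $Y$ is a hypersurface.
Then $i_\tau(X,Y)$ is the sum of the degrees of the components of
$X_\tau\cap Y_\tau$ over $(0:1)$, counted with their intersection multiplicities.
This is the correction term of \cite{PS08a}.

\begin{proof}[Proof of Theorem~\ref{bezout}]
We may assume that $X$ and $Y$ have positive codimension, the statement being
trivial otherwise. If $X$ has codimension $c$, Lemma~\ref{weight} gives
$$
[\cX]=\deg(X)\,\xi^c+\big(e_\tau(X)-|\tau|\deg(X)\big)\,\xi^{c-1}f,
$$
and similarly for $Y$. Hence
$$
\xi^{r+1}\cdot[\cX]\cdot[\cY]
=e_\tau(X)\deg(Y)+e_\tau(Y)\deg(X)-|\tau|\deg(X)\deg(Y).
$$
Over $\A^1_t$ the intersection is proper and equal to $\A^1_t\times(X\cdot Y)$. By
Lemma~\ref{weight}, the non-vertical terms therefore contribute $e_\tau(X\cdot Y)$
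to the left-hand side. The vertical terms contribute $i_\tau(X,Y)$. This proves the
formula.

On the fibre over $\infty$, the normal bundle of the diagonal is $T_{\P^N}$, and
$T_{\P^N}(-1)$ is generated by its sections. By \cite[\S~12.1]{Ful84}, this implies
$\deg(\zeta_l)\ge\deg(Z_l)>0$ for each vertical $Z_l$. So $i_\tau(X,Y)\ge0$, with
equality exactly when no $Z_l$ is vertical.

If $\init_\tau(X)\cap\init_\tau(Y)$ has dimension $r$, it contains no $Z_l$. Suppose
that its dimension is larger. The closure of $\A^1_t\times(X\cap Y)$ has fibres of
dimension $r$, so some component of $\cX\cap\cY$ is vertical. This gives the
criterion for equality. Finally, the upper bound extends to real $\tau$ by
homogeneity and continuity.
\end{proof}

\end{document}
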